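\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Critical order Lane-Emden-Hardy equations]{A short proof of the Liouville theorem for critical order Lane-Emden-Hardy equations in $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of Chen, Dai and Qin for the equation
\begin{equation*}
  (-\Delta)^{\frac{n}{2}}u(x)=\frac{u^{p}(x)}{|x|^{a}} \qquad \text{in } \mathbb{R}^{n},
\end{equation*}
where $n\geq4$ is even, $0\leq a<n$ and $p>1$. One weighted average of $u$ over annuli satisfies a first order differential inequality, which forces it to blow up unless $u\equiv0$. The proof uses only integration by parts and H\"older's inequality. It needs no super poly-harmonic property, no integral representation and no removal of the singularity at the origin.
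\end{abstract}
\maketitle {\small {\bf Keywords:} Critical order; Lane-Emden-Hardy equations; Liouville theorem; Test functions; Differential inequality. \\

{\bf 2020 MSC} Primary: 35B53; Secondary: 35J30, 35J91.}

\section{Introduction}

This paper gives an elementary proof that zero is the only solution of the critical order Lane-Emden-Hardy problem
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{\frac{n}{2}}u(x)=\dfrac{u^{p}(x)}{|x|^{a}} & \text{in } \mathbb{R}^{n}, \\
u(x)\geq0, & x\in\mathbb{R}^{n}.
\end{cases}
\end{equation}
Here $n\geq4$ is even, $0\leq a<n$ and $1<p<+\infty$. As in \cite{CDQ}, solutions belong to $C^{n}(\mathbb{R}^{n})$ when $a=0$. When $a>0$, they belong to $C^{n}(\mathbb{R}^{n}\setminus\{0\})\cap C^{n-2}(\mathbb{R}^{n})$ and satisfy the equation for $x\neq0$.

Problem \eqref{PDE} is the case $2m=n$ of the family
\begin{equation}\label{GPDE}
  (-\Delta)^{m}u(x)=|x|^{-a}u^{p}(x).
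\end{equation}
For $2m<n$, $a=0$ and $1<p<\frac{n+2m}{n-2m}$, the Liouville theorem for \eqref{GPDE} is due to Gidas and Spruck \cite{GS} if $m=1$, to Lin \cite{Lin} if $m=2$, and to Wei and Xu \cite{WX} for general $m$. For $a\neq0$ we refer to \cite{DQ,MP,NY}, and for the corresponding systems to the recent work of Le \cite{Le}. When $m\geq2$, many of the proofs begin with the super poly-harmonic properties $(-\Delta)^{i}u\geq0$, $1\leq i\leq m-1$.

In the critical order case, Chen, Dai and Qin \cite[Theorem 1.1]{CDQ} proved that a solution of \eqref{PDE} vanishes identically, provided that
\begin{equation}\label{extra}
  0\leq a\leq2+2p \qquad \text{or} \qquad u(x)=o(|x|^{2}) \quad \text{as } |x|\rightarrow+\infty;
\end{equation}
see \cite{CDQ2} for extensions and applications. They obtain the super poly-harmonic properties by repeated re-centering and iteration. They then use iterated Riesz potentials if $a<2$, and an estimate near the origin if $a\geq2$.

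The simplest earlier proof that we know is due to Ng\^o and Ye \cite[Proposition 1.2]{NY}, who also removed \eqref{extra} and required only continuity at the origin. It has two parts. First, $u$ is shown to solve the equation in the sense of distributions on all of $\mathbb{R}^{n}$ \cite[Lemma 4.4]{NY}. For this, one cuts off a test function in a small ball around the origin and proves that the resulting error disappears as the ball shrinks. Second, the rescaled test function method (see Mitidieri and Pohozaev \cite{MP}) gives the a priori estimate $\int_{B_{R}}|x|^{-a}u^{p}dx\leq CR^{-\frac{n-a}{p-1}}$ for distributional solutions \cite[Lemma 2.1]{NY}, and one lets $R\rightarrow+\infty$.

The proof below dispenses with the first part, and consists of one computation of about the same size as the second. It yields the following statement, in which neither \eqref{extra} nor the sign of $u$ plays any role.

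\begin{thm}\label{Thm0}
Let $n\geq2$ be even, $-\infty<a\leq n$ and $1<p<+\infty$. If a real-valued function $u\in C^{n}(\mathbb{R}^{n}\setminus\{0\})\cap C(\mathbb{R}^{n})$ satisfies
\begin{equation}\label{ineq}
  (-\Delta)^{\frac{n}{2}}u(x)\geq\frac{|u(x)|^{p}}{|x|^{a}} \qquad \text{in } \mathbb{R}^{n}\setminus\{0\},
\end{equation}
then $u\equiv0$. In particular, every solution of \eqref{PDE} vanishes identically.
\end{thm}

\begin{rem}\label{remark0}
Theorem \ref{Thm0} contains both \cite[Theorem 1.1]{CDQ} and \cite[Proposition 1.2]{NY}. Nonexistence at the endpoint $a=n$ goes back to \cite[Theorem 9.1]{MP}; see the discussion in \cite{NY}. Our contribution is the proof, which treats all $a\leq n$ at once.
\end{rem}

\begin{rem}\label{remark1}
For $n\geq4$, power functions of the kind used in \cite[Section 4]{NY} show that neither the hypothesis at the origin nor the bound on $a$ can simply be omitted. Indeed, for $x\neq0$ one has $(-\Delta)^{\frac{n}{2}}|x|^{\sigma}=K|x|^{\sigma-n}$ with $K=\prod_{j=0}^{n/2-1}(4j^{2}-\sigma^{2})$, and $K>0$ when $\sigma=\pm3$. Hence $K^{\frac{1}{p-1}}|x|^{\pm3}$ gives equality in \eqref{ineq} for $a=n\pm3(p-1)$.
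\end{rem}

The idea is to take a radial cut-off function $\varphi$, constant near the origin, and to follow the quantity
\begin{equation*}
  F(R)=\int_{\mathbb{R}^{n}}u(Ry)\,(-\Delta)^{\frac{n}{2}}\varphi(y)\,dy=\int_{\mathbb{R}^{n}}u(x)\,(-\Delta)^{\frac{n}{2}}\Big[\varphi\Big(\frac{x}{R}\Big)\Big]dx
\end{equation*}
as $R$ increases. The two integrals agree because the order of the operator equals the dimension. The first makes sense at $R=0$ and vanishes there. In the second, differentiation in $R$ kills the constant part of the cut-off, so computing $F'(R)$ requires the equation only on the annulus $R\leq|x|\leq2R$. The outcome is $F'\geq cR^{n-a-1}|F|^{p}$ (Lemma \ref{lemma0}), and the theorem follows by separating variables.

Two of the devices involved are borrowed. The use of a high power of a cut-off function together with H\"older's inequality is standard in the test function method \cite{MP,NY}. The use of a differential inequality in the scaling parameter comes from the work of Ikeda and Sobajima \cite{IS} on evolution equations, and is in the spirit of Kaplan's blow-up argument \cite{K}. The unknown in \cite{IS} is an integral of the nonlinear term. Our $F$ is instead linear in $u$ and involves only an annulus, which is why the singular term is never integrated near the origin.

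Throughout, $c$ and $C$ stand for positive constants depending only on $n$, $a$ and $p$.

\section{Proof of Theorem \ref{Thm0}}

Let $u$ be as in Theorem \ref{Thm0}, and let $A:=\{y\in\mathbb{R}^{n}:1\leq|y|\leq2\}$. With $k:=\big\lceil\frac{np}{p-1}\big\rceil\geq n+1$ and $t_{+}:=\max\{t,0\}$, set
\begin{equation*}
  h(s):=\big[(s-1)(2-s)\big]_{+}^{k}, \qquad \varphi(y):=\int_{|y|}^{+\infty}h(s)\,ds, \qquad \psi:=(-\Delta)^{\frac{n}{2}}\varphi.
\end{equation*}
Then $h\in C^{n}(\mathbb{R})$, and $\varphi\in C^{n+1}(\mathbb{R}^{n})$ is constant for $|y|\leq1$ and zero for $|y|\geq2$. Thus $\psi$ is supported in $A$, and $\int_{A}\psi\,dy=0$ by the divergence theorem.

On $A$, the function $\psi$ is a linear combination of $h^{(j)}(|y|)$, $0\leq j\leq n-1$, with bounded coefficients. Each of these derivatives vanishes at $s=1$ and $s=2$ to order at least $k-n\geq\frac{k}{p}$. Therefore
\begin{equation}\label{2-1}
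  |\psi(y)|^{p}\leq C\,h(|y|), \qquad y\in A.
\end{equation}

\begin{lem}[Differential inequality]\label{lemma0}
The function
\begin{equation*}
  F(R):=\int_{A}u(Ry)\psi(y)\,dy
\end{equation*}
belongs to $C([0,+\infty))\cap C^{1}((0,+\infty))$ and vanishes at $R=0$. For every $R>0$,
\begin{equation}\label{2-2}
  F'(R)\geq R^{n-a-1}\int_{A}|u(Ry)|^{p}\,|y|^{1-a}h(|y|)\,dy\geq c\,R^{n-a-1}|F(R)|^{p}.
\end{equation}
\end{lem}

\begin{proof}
Since $u$ is continuous, so is $F$, and $F(0)=u(0)\int_{A}\psi\,dy=0$. For $R>0$, the substitution $x=Ry$ gives
\begin{equation*}
  F(R)=\int_{\mathbb{R}^{n}}u(x)\,(-\Delta)^{\frac{n}{2}}\Big[\varphi\Big(\frac{x}{R}\Big)\Big]dx.
\end{equation*}
The function
\begin{equation*}
  \chi_{R}(x):=\frac{\partial}{\partial R}\Big[\varphi\Big(\frac{x}{R}\Big)\Big]=\frac{|x|}{R^{2}}\,h\Big(\frac{|x|}{R}\Big)
\end{equation*}
is nonnegative, of class $C^{n}$, and supported in $\{R\leq|x|\leq2R\}$, where $u$ is of class $C^{n}$. We differentiate under the integral sign, integrate by parts and use \eqref{ineq}:
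\begin{equation*}
  F'(R)=\int_{\mathbb{R}^{n}}u\,(-\Delta)^{\frac{n}{2}}\chi_{R}\,dx=\int_{\mathbb{R}^{n}}\chi_{R}\,(-\Delta)^{\frac{n}{2}}u\,dx
  \geq\int_{\mathbb{R}^{n}}\chi_{R}\,\frac{|u|^{p}}{|x|^{a}}\,dx.
\end{equation*}
With $x=Ry$, this is the first inequality in \eqref{2-2}. The second follows from H\"older's inequality, \eqref{2-1} and $1\leq|y|\leq2$:
\begin{equation*}
  |F(R)|^{p}\leq|A|^{p-1}\int_{A}|u(Ry)\psi(y)|^{p}\,dy\leq C\int_{A}|u(Ry)|^{p}\,|y|^{1-a}h(|y|)\,dy. \qedhere
\end{equation*}
\end{proof}

Assume now that $u\not\equiv0$. By continuity, $u(\bar{x})\neq0$ at some point $\bar{x}\neq0$; put $R_{0}:=|\bar{x}|$. The first inequality in \eqref{2-2} shows that $F'\geq0$ on $(0,+\infty)$ and $F'>0$ on $(\frac{R_{0}}{2},R_{0})$. Since $F(0)=0$, it follows that $F>0$ on $[R_{0},+\infty)$. Dividing \eqref{2-2} by $F^{p}$ and integrating, we obtain
\begin{equation*}
  c\int_{R_{0}}^{+\infty}R^{n-a-1}\,dR\leq\int_{R_{0}}^{+\infty}\frac{F'(R)}{F(R)^{p}}\,dR\leq\frac{F(R_{0})^{1-p}}{p-1}<+\infty.
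\end{equation*}
The integral on the left diverges because $a\leq n$. This contradiction shows that $u\equiv0$, and Theorem \ref{Thm0} follows. \qed

\end{document}
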